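\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf Averaged Localization Length to All Orders in $1/\ln E$:}\\[2mm]
{\Large\bf Dirac Fermions with a Telegraphic Random Mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
One-dimensional Dirac fermions are studied for a mass which changes sign after independent random intervals. The density of the interval lengths is arbitrary apart from a regularity and tail condition. We prove that the averaged localization length $\xi$ near the band center obeys a quantization condition, with an error bounded by a power of the energy $E$. The disorder and the averaged quantity enter through separate phase shifts, and the second one is universal. For exponentially distributed intervals both are obtained in closed form. Takeda, Tsurumaru, Ichinose and Kimura conjectured that $\xi$ times the number of states $N(E)$ does not depend on $E$. We find instead $\pi^2\xi N=1+2c/|\ln E|+O(|\ln E|^{-2})$, with $c$ independent of the distribution of the intervals. Its value is $2\ln2$ for the averaged Green's function at imaginary energy and $2\ln2+\pi/2$ for the averaged transmission coefficient.

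\section{Introduction}

Disordered systems near a critical point often have two localization lengths. One describes a typical sample, and the other governs ensemble averages, which are dominated by rare samples. The standard example is the one-dimensional Dirac fermion with a random mass, the continuum form of the random hopping chain. There the typical length diverges as $|\ln E|$ and the averaged length $\xi$ as $\ln^2E$ \cite{Fisher,BF}. The number of states per unit length in $(0,E]$ behaves as $N(E)\propto1/\ln^2E$ \cite{Dyson}.

Takeda, Tsurumaru, Ichinose and Kimura \cite{TTIK} computed wave functions for a telegraphic mass with gaussian and exponential distributions of the intervals. From the spacing of the nodes they conjectured that
\begin{equation}
\xi(E)=A/N(E),\label{conj}
\end{equation}
where $A$ may depend on the distribution but not on $E$. Analytical support came from the white-noise result \cite{BF} and from a supersymmetric calculation for a gaussian mass, to first order in its correlation length \cite{IK}. That calculation uses a hard-wall approximation, which fixes $\ln E$ only up to an additive constant. Further numerical tests are found in Ref.\cite{TI}, and the scale $\ln^2E$ has also been found in boundary effects and in fluctuations of transfer matrices \cite{TH,RT}.

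Typical quantities are known much more precisely. Comtet, Desbois and Monthus \cite{CDM} obtained $N(E)$ and the Lyapunov exponent exactly for exponential intervals. For general lattice disorder the leading singularities have been proved \cite{KV,DSS}. For random Ising transfer matrices, which correspond to imaginary energy, the Lyapunov exponent is known to be $C_1/(|\ln E|+C_2)$ up to a power of $E$ \cite{GG,CGGH}. The averaged length is a generalized Lyapunov exponent of negative order \cite{Texier}, and these results do not determine it. To our knowledge no formula of comparable accuracy has been given for it in correlated disorder.

In this paper we shall obtain $\xi$ to all orders in $1/\ln E$, for a general distribution of the intervals and without expanding in the correlation length. It turns out that (\ref{conj}) holds in the limit $E\to0$, with $A=1/\pi^2$, and that it fails at the next order by a {\em universal} amount.

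We solve the problem near each of two ``edges'' and then connect the solutions. This idea is due to Derrida and Hilhorst \cite{DH}, and it was made rigorous for the critical invariant measure in Refs.\cite{GG,CGGH}. Power-law kernels which turn eigenmeasures into eigenfunctions are also familiar for random matrix products \cite{GL}. The new point is that a single family of signed measures solves the edge problem for {\em all} moments, at both real and imaginary energy. This is the origin of the universality.

The model and the localization lengths are defined in Sect.2. In Sect.3 we construct approximate eigenfunctions of the averaged transfer matrix. The results are stated in Sect.4.1, and their proofs are completed in the rest of Sect.4. Section 5 contains a discussion.

\section{Field equations}

We consider the Dirac equation
\begin{equation}
\Big(\frac{d}{dx}+m(x)\Big)u=zv,\qquad\Big(-\frac{d}{dx}+m(x)\Big)v=zu,
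\end{equation}
at real energy $z=E$ or imaginary energy $z=iE$, with $E>0$ small. The mass is $+\bar m$ and $-\bar m$ in turn, with a sign change at $x=0$. The lengths $l$ of the intervals are independent with density $P(l)$. We set $P=0$ for $l<0$ and assume that $P$ is of bounded variation, with
\begin{equation}
\int e^{bl}\,|dP(l)|<\infty\quad\mbox{for some }b>0.\label{hyp}
\end{equation}
In particular $P(l)\le Ce^{-bl}$. Both distributions of Ref.\cite{TTIK} are allowed: the gaussian one (restricted to $l>0$) with any $b$, and $P(l)=e^{-l/2\tilde\lambda}/2\tilde\lambda$ with $b<1/2\tilde\lambda$. Square brackets denote the ensemble average, and
\begin{equation}
\bar l=[l],\qquad V=[l^2]-\bar l^{\,2},\qquad g=\bar m^2V/2\bar l .
\end{equation}
For the exponential distribution $g=\bar m^2\tilde\lambda$, as in Ref.\cite{TTIK}.

Let $M(x)$ be the transfer matrix of $(u,v)$ from $0$ to $x$, and $\|M\|\ge1$ its operator norm. For $s>0$ we define
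\begin{equation}
\frac1{\xi_s(z)}=-\lim_{x\to\infty}\frac1x\ln\big[\,\|M(x)\|^{-s}\big].\label{xi}
\end{equation}
All our estimates hold for both the upper and the lower limit in (\ref{xi}). At imaginary energy we put $\alpha=s/2$. At real energy we put $\alpha=\min(s,1)/2$, and for the study of $\xi_s(E)$ we require (\ref{hyp}) with
\begin{equation}
b>2\alpha\bar m.\label{hyp2}
\end{equation}
Real energy with $s>1$ is treated at the end of Sect.4.2, and until then $s=2\alpha$.

In the derivations we use units in which $2\bar m=1$, so that $m=\sigma/2$ with $\sigma=\pm1$, and we write $\Lambda=\ln(2\bar m/E)$. The letters $C,c,\delta$ denote positive constants which may depend on $P$ and $s$, but not on $E$ unless we say so. The Heaviside function is $\theta$.

The vector $Y=(U,W)=(u,zv)$ can be taken real. With $r=U/W$,
\begin{equation}
U'=-mU+W,\qquad W'=mW-z^2U,\qquad r'=1-2mr+z^2r^2.\label{UW}
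\end{equation}
Let $M_\sigma(l)$ be the transfer matrix of $Y$ across one interval. The map $JY=(W,-z^2U)/E$ satisfies $JM_\sigma=M_{-\sigma}J$. It preserves $|UW|$ and sends $r$ to $\tilde r=-1/(z^2r)$. It also preserves the weight
\[
w(Y)=(|U|+|W|)(|W|+E^2|U|).
\]
At imaginary energy the cone $1/2\le r\le2/E^2$ is mapped into itself, by (\ref{UW}) and the symmetry $J$. In that case we always take $Y$ in this cone.

We shall need the bound
\begin{equation}
w(M_\sigma(l)Y)^{-\alpha}\le Ce^{\alpha'l}\,w(Y)^{-\alpha},\label{growth}
\end{equation}
where $\alpha'=\alpha$ at real energy and $\alpha'=0$ at imaginary energy. In both cases $\alpha'<b$. To prove it, note that the coefficient matrix of (\ref{UW}) is bounded uniformly in $E$ in each of the two norms which make up $w$, and that its square is $1/4-z^2$. At real energy $M_\sigma(l)^{-1}$ is therefore $O(e^{l/2})$ in both norms. At imaginary energy $w$ is comparable to $UW$ in the cone, and $(UW)'=W^2+E^2U^2\ge0$. The same arguments give (\ref{growth}) when $E$ is set to zero in both $w$ and $M_\sigma$.

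Let us explain the meaning of (\ref{xi}). At $z=iE$ the Green's function $G(x,0)$ of the infinite system is the product of the two decaying solutions divided by their Wronskian. One solution lies in the cone, and the other lies in its mirror image under $W\to-W$. There is then no cancellation in the Wronskian. Each entry of $G(x,0)$ has a fixed phase, and its modulus is comparable to $\|M(x)\|^{-1}$, with constants depending only on $E$. Thus $\xi_1(iE)$ is the decay length of the averaged Green's function, the quantity calculated in Refs.\cite{BF,IK}.

At $z=E$, attach massless leads to the segment $(0,x)$. Its transmission coefficient is $T=4/(2+{\rm tr}\,M^tM)$, which is comparable to $\|M\|^{-2}$. Thus $\xi_s(E)$ is the decay length of $[T^{s/2}]$, and $\xi_2(E)$ is that of the averaged conductance.

\section{Eigenfunctions}

We look for a number $\kappa$ and positive functions $F_\pm(Y)$, homogeneous of degree $-s$, such that
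\begin{equation}
\big[e^{\kappa l}F_{-\sigma}(M_\sigma(l)Y)\big]=\big(1+O(E^\delta)\big)F_\sigma(Y)\label{eig}
\end{equation}
uniformly in $Y$. For $1\ll|r|\ll E^{-2}$ the variable $\ln|r|$ is close to a free random walk. This range has two edges, which are exchanged by $J$. We first treat one edge and then connect the two.

\subsection{Single edge}

Near the edge $|r|\sim1$ we set $z=0$ in (\ref{UW}) and call the transfer matrix $M^0_\sigma(l)$. It sends $W$ to $e^{\sigma l/2}W$ and $r$ to $r_l=\sigma+e^{-\sigma l}(r-\sigma)$. For any $t$,
\begin{equation}
r_l+t=e^{-\sigma l}(r+t_l),\qquad t_l=e^{\sigma l}(t+\sigma)-\sigma.\label{dual}
\end{equation}
Hence $|W|^{-2\alpha}|r+t|^{-\alpha}$ keeps its form, and the parameter $t$ moves by a rule which does {\em not} contain $\alpha$. We therefore seek measures $dR_\sigma(t)$ which reproduce themselves under this rule,
\begin{equation}
R_\sigma(t)=\big[e^{\kappa l}R_{-\sigma}\big((t+\sigma)e^{-\sigma l}-\sigma\big)\big],\qquad R_\sigma(t)=0\quad(t\le1).\label{R}
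\end{equation}
For $\kappa=0$ this is the invariant measure of a critical random affine recursion \cite{BBE,CGGH}. We need its continuation to $\kappa>0$.

Let $\hat P(\zeta)=[e^{\zeta l}]$. By the implicit function theorem, the dispersion relation
\begin{equation}
\hat P(\kappa+ik)\hat P(\kappa-ik)=1\label{disp}
\end{equation}
defines an even analytic function $\kappa(k)=4gk^2+O(k^4)$ near $k=0$. Fix $0<\beta<\min(b,1)$, with $\beta>\alpha$ when (\ref{hyp2}) is assumed. We claim that for small $k\ge0$ and $\kappa=\kappa(k)$, Eq.(\ref{R}) has a locally absolutely continuous solution with the following properties, uniformly in $k$.
\begin{enumerate}
\item[(a)] For $t\ge2$,
\[
R_\sigma(t)=S_\sigma(\ln t)+O(t^{-\delta}),\qquad tR'_\sigma(t)=S'_\sigma(\ln t)+O(t^{-\delta}).
\]
Here $S_\sigma(y)=B(k)\sin(ky+\varphi_\sigma(k))/k$. The phases $\varphi_\sigma$ are odd and analytic, and $B$ is analytic with $B(0)=1$.
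\item[(b)] $|R_\sigma'(t)|\le C(t-1)^{\beta-1}$ for $1<t\le2$.
\item[(c)] $R'_\sigma$ is continuous in $k$, uniformly on compact subsets of $t>1$, and $R'_\sigma\ge0$ at $k=0$.
\end{enumerate}

{\em Reduction to one equation.} Put $q(y)=R_+(1+e^y)$ and $Lq(y)=[e^{\kappa l}q(y+l)]$. Then (\ref{R}) says that $R_-(1+e^y)=Lq(y)$ and $q=Qq$, where
\[
Qq(y)=[e^{\kappa l}Lq(y_l)],\qquad e^{y_l}=(e^y+2)e^{-l}-2 .
\]
Values of $l$ for which the last expression is not positive are omitted from the average. Note that $y_l$ increases with $y$ and that $y_l\le y-l$. Let $Q_0$ be the convolution obtained on replacing $y_l$ by $y-l$ for all $l$. By (\ref{disp}) it leaves $e^{\pm iky}$ unchanged.

We fix a small $\delta$ for the rest of this subsection, and write $y_+=\max(y,0)$. If $|q(y)|\le e^{\delta y_+}$, then
\begin{equation}
|(Q-Q_0)q(y)|\le Ce^{-2\delta y}\qquad(y\ge0).\label{QQ}
\end{equation}
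Indeed, moving the derivative onto $P$ gives $|(Lq)'(y)|\le Ce^{\delta y_+}$. For large $y$ and $l<y/2$ we have $y_l-(y-l)=O(e^{-y/2})$. The values $l\ge y/2$ contribute $O(e^{\delta y-(b-|\kappa|)y/2})$.

{\em Inversion at $k=0$.} Let $\cal B$ be the Banach space of measurable functions with norm $\sup e^{\delta y_+}|q(y)|$. We show that at $k=0$ the map
\begin{equation}
(d,q)\mapsto(1-Q)(d\,\theta+q)\label{map}
\end{equation}
is a bijection from $\mathbb C\oplus{\cal B}$ to $\cal B$.

At $k=0$, $Q$ is the transition operator of a Markov chain $y\to y_l+l'$ with killing, where $l$ and $l'$ are independent lengths. The event $l>l'+c$ has positive probability for some $c>0$. A bounded number of such steps kills the chain from any point below a given $y_0$. The expected number of visits below $y_0$, which is $\sum_nQ^n\theta(y_0-\cdot)$, is therefore bounded. The chain stays below a recurrent random walk, so it is killed with probability one. Hence $Q^n1\to0$ pointwise, and (\ref{map}) is injective.

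Next let $e(y)=e^{-\delta y_+}$. Since $[e^{\delta(l-l')}]>1$, Eq.(\ref{QQ}) gives $Qe-e\ge ce-C\theta(y_0-\cdot)$ for some $y_0$. We apply $Q^n$ and sum over $n$. The left side telescopes, so $\sum_nQ^ne$ is bounded. For $h\in\cal B$, the sum $\bar q=\sum_nQ^nh$ is thus a bounded solution of $(1-Q)\bar q=h$.

It remains to find the behavior of $\bar q$ at large $y$. By (\ref{QQ}), $h_1=(1-Q_0)(\theta\bar q)$ is $O(e^{-\delta|y|})$. The symbol of $Q_0$ is $\Pi(\zeta)=\hat P(\zeta)\hat P(-\zeta)$. It is $O(|\zeta|^{-2})$ in the strip $|{\rm Re}\,\zeta|\le2\delta$ by (\ref{hyp}), and $\Pi<1$ on the imaginary axis except at $0$. For small $\delta$, the only zero of $1-\Pi$ in the strip is then the double zero at $0$.

Laplace inversion along ${\rm Re}\,\zeta=\delta/2$ gives $\theta\bar q=h_1+{\cal G}*h_1$, where $\cal G$ is the inverse transform of $\Pi/(1-\Pi)$. Shifting the contour shows that ${\cal G}=O(e^{2\delta y})$ for $y<0$, and that $\cal G$ is linear up to $O(e^{-2\delta y})$ for $y>0$. So $\bar q$ is linear up to $O(e^{-\delta y})$. Its slope vanishes because it is bounded, and (\ref{map}) is onto.

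{\em Continuation in $k$.} Replace $\theta(y)$ in (\ref{map}) by $\theta(y)\cos ky$. By (\ref{QQ}) the map is bounded and analytic in $k^2$, so it remains invertible for small $k$. Also $(1-Q)(\theta\sin ky/k)$ belongs to $\cal B$ and is analytic in $k^2$. We obtain a solution of $q=Qq$ of the form
\[
q(y)=\theta(y)\Big(\frac{\sin ky}{k}+d(k)\cos ky\Big)+q_1(y),
\]
with $d$ and $q_1\in\cal B$ analytic in $k^2$. This gives the first part of (a), with
\begin{equation}
\varphi_+=\arctan(kd(k)),\qquad\varphi_-=\varphi_++\arg\hat P(\kappa+ik).\label{phi}
\end{equation}
The two amplitudes agree because $|\hat P(\kappa+ik)|=1$.

In the variable $\ln(t+\sigma)$, the right side of (\ref{R}) is a convolution with $e^{\kappa l}P(l)$. Differentiating this factor gives the second part of (a) and the continuity in (c). It also shows that $R_+$ is Lipschitz near $t=1$, so that $|q(y)|\le Ce^{\beta y}$ for all $y$. Then $Lq$ and $(Lq)'$ are $O(e^{\beta y})$, because $\beta+\kappa<b$. This is (b).

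Finally, at $k=0$ the function $q-y_+$ is bounded, so $q=\lim_nQ^ny_+$. Since $Q$ and $L$ preserve nonnegative nondecreasing functions, the rest of (c) follows.

\subsection{Dependence on the moment}

Let $K(y)=y^{-\alpha}$ for $y>0$ and $K(y)=\eta|y|^{-\alpha}$ for $y<0$. The real number $\eta$ matters only at real energy and is fixed below. Define
\begin{equation}
f_\sigma(r)=\int K(r+t)\,dR_\sigma(t),\qquad F^0_\sigma(Y)=|W|^{-2\alpha}f_\sigma(r).
\end{equation}
By (a) and (b),
\begin{equation}
\int|K(r+t)|\,|dR_\sigma(t)|\le C(1+|r|)^{-\alpha}\ln(2+|r|).\label{fbound}
\end{equation}
Equations (\ref{dual}) and (\ref{R}) give the exact relation
\begin{equation}
\big[e^{\kappa l}F^0_{-\sigma}(M^0_\sigma(l)Y)\big]=F^0_\sigma(Y).\label{eig0}
\end{equation}
The exchange of integrations is justified by (\ref{fbound}) and (\ref{growth}).

The function $f_\sigma$ is H\"older continuous, uniformly in $r$ and $k$. At imaginary energy this is clear, as $r+t\ge1$. At real energy choose $p$ with $\alpha<1/p<\beta$. Then $R'_\sigma$ is bounded in $L^{p/(p-1)}$, while $\|K(\cdot+h)-K\|_p=C|h|^{1/p-\alpha}$, and H\"older's inequality applies.

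For large $|r|$ we write $R_\sigma(t)=\theta(t-1)S_\sigma(\ln t)+D_\sigma(t)$. The measure $dD_\sigma$ has total mass zero, so it contributes $\int(K(r+t)-K(r))\,dD_\sigma(t)$ to $f_\sigma$. On splitting the integral at $t=|r|/2$, this is $O(|r|^{-\alpha-\delta})$. A term $\theta(t-1)t^\rho$, including its jump, contributes
\[
\rho\int_0^\infty K(r+t)t^{\rho-1}dt+\Big\{K(r+1)-K(r)-\rho\int_0^1\big(K(r+t)-K(r)\big)t^{\rho-1}dt\Big\}.
\]
This holds for $0<{\rm Re}\,\rho<\alpha$, and by analytic continuation at $\rho=\pm ik$. The expression in braces is analytic near $\rho=0$ and is $O(|r|^{-\alpha-1})$ there. It keeps this order, uniformly in $k$, in the combination which forms $S_\sigma$. The first term is given by beta integrals and equals
\begin{equation}
\frac{\Gamma(1+\rho)\Gamma(\alpha-\rho)}{\Gamma(\alpha)}\,|r|^{\rho-\alpha}\times
\begin{cases}1&(r>0),\\[1mm] \dfrac{\sin\pi\rho+\eta\sin\pi(\alpha-\rho)}{\sin\pi\alpha}&(r<0).\end{cases}
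\end{equation}
At real energy we choose $\eta$ so that the last fraction is a pure phase $e^{i\chi}$ at $\rho=ik$. This is achieved by $\eta=\cos\chi/\cosh\pi k$ and
\begin{equation}
\chi(k)=\arcsin\frac{\sinh2\pi k}{2|\sin\pi(\alpha+ik)|}-\arg\sin\pi(\alpha+ik).\label{chi}
\end{equation}
At imaginary energy we put $\chi=0$. We have obtained
\begin{equation}
|r|^\alpha f_\sigma(r)=\frac{\tilde B(k)}{k}\sin\big(k\ln|r|+\varphi_\sigma+\gamma+\chi\,\theta(-r)\big)+O(|r|^{-\delta}),\label{fas}
\end{equation}
where $\gamma=\arg\Gamma(1+ik)-\arg\Gamma(\alpha+ik)$. The amplitude $\tilde B(k)$ tends to 1 as $k\to0$, and it depends neither on $\sigma$ nor on the sign of $r$.

\subsection{Connection of the two edges}

We define $F_\sigma(Y)=F^0_\sigma(Y)$ for $|r|\le1/E$, and $F_\sigma(Y)=F^0_{-\sigma}(JY)$ otherwise. After multiplication by $|UW|^\alpha$ these two expressions become $|r|^\alpha f_\sigma(r)$ and $|\tilde r|^\alpha f_{-\sigma}(\tilde r)$. Now $\ln|r|+\ln|\tilde r|=2\Lambda$, and at real energy $r$ and $\tilde r$ have opposite signs. The two sines in (\ref{fas}) coincide if their arguments add up to $\pi$, that is, if
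\begin{equation}
2k\Lambda+\Delta(k)+\Theta(k)=\pi.\label{quant}
\end{equation}
Here
\begin{equation}
\Delta(k)=\varphi_+(k)+\varphi_-(k)+2\arg\Gamma(1+ik)
\end{equation}
depends only on the disorder, and $\Theta=\chi-2\arg\Gamma(\alpha+ik)$ does not depend on it at all. By the reflection formula,
\begin{equation}
\Theta(k)=\begin{cases}-2\arg\Gamma(\alpha+ik)&(z=iE),\\[2mm]
\arcsin\dfrac{\sinh2\pi k}{2|\sin\pi(\alpha+ik)|}-\arg\big\{\Gamma(\alpha+ik)\Gamma(1-\alpha+ik)\big\}&(z=E).\end{cases}\label{Theta}
\end{equation}
All phases vanish at $k=0$. For small $E$, Eq.(\ref{quant}) has a unique small root, $k=\pi/2\Lambda+O(\Lambda^{-2})$. We take this value from now on.

For $|r|\le E^{-3/2}$ we have
\begin{equation}
c\le(1+|r|)^\alpha f_\sigma(r)\le C\Lambda.\label{pos}
\end{equation}
The upper bound is (\ref{fbound}). For $|r|$ above a large constant, the argument of the sine in (\ref{fas}) lies in $(0,0.8\pi)$. The main term is then at least $c\ln|r|$ and dominates the error. On the remaining bounded range, $f_\sigma$ converges uniformly as $k\to0$ to the integral of a positive kernel against a nonzero positive measure, by (a)--(c). This proves (\ref{pos}). It follows that
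\begin{equation}
c\,w(Y)^{-\alpha}\le F_\sigma(Y)\le C\Lambda\,w(Y)^{-\alpha}.\label{Fw}
\end{equation}
Moreover $F^0_\sigma(Y)$ and $F^0_{-\sigma}(JY)$ agree up to a factor $1+O(E^\delta)$ for $E^{-1/2}\le|r|\le E^{-3/2}$.

We can now verify (\ref{eig}) with $\kappa=\kappa(k)$. By the symmetry $J$ it is enough to take $|r|\le1/E$.

First let $l\le\Lambda/8$. Duhamel's formula gives $M_\sigma(l)-M^0_\sigma(l)=O(E^2e^{2l})$, and we have $|U|+|W|\le2|W|/E$. The true value of $W$ after the interval is therefore $e^{\sigma l/2}W(1+O(E^{1/2}))$. The true value of $r$ is $r_l+O(E^{1/2})(1+|r_l|)$, and $|r|\le E^{-3/2}$ throughout the interval.

Fix a small $\epsilon>0$. We use the H\"older continuity of $f_{-\sigma}$ if $|r_l|\le E^{-\epsilon}$, and Eq.(\ref{fas}) otherwise. Together with (\ref{pos}), both cases give
\[
F_{-\sigma}(M_\sigma(l)Y)=\big(1+O(E^\delta)\big)F^0_{-\sigma}(M^0_\sigma(l)Y).
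\]

Next let $l>\Lambda/8$. By (\ref{growth}), (\ref{fbound}) and (\ref{Fw}), both $F_{-\sigma}(M_\sigma Y)$ and $|F^0_{-\sigma}(M^0_\sigma Y)|$ are at most $C(\Lambda+l)e^{\alpha'l}F_\sigma(Y)$. Since $\alpha'<b$ and $\kappa\to0$, these intervals contribute $O(E^\delta)F_\sigma(Y)$ to either average. Equation (\ref{eig}) now follows from (\ref{eig0}).

\section{Results}

\subsection{Overview}

We restore the unit of length in the following statements. The functions $\kappa(k)$ and $\Delta(k)$ are those of the dimensionless intervals $2\bar ml$. Assume (\ref{hyp}), and also (\ref{hyp2}) in statements on $\xi_s$ at real energy. Fix $s>0$. There is $\delta>0$ such that the following hold as $E\to0$.

\begin{enumerate}
\item {\em Localization length.} With $k$ the small root of (\ref{quant}),
\begin{equation}
1/\xi_s(z)=2\bar m\,\kappa(k)+O(E^\delta).\label{main}
\end{equation}

\item {\em Number of states.} With $\psi=\Gamma'/\Gamma$,
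\begin{equation}
N(E)=\frac{g}{\ell^2+\pi^2/4}+O(E^\delta),\qquad\ell=\ln\frac{2\bar m}{E}+\frac{\Delta'(0)}2-\psi(1).\label{N}
\end{equation}

\item {\em Relation between them.}
\begin{equation}
\pi^2\xi_s(z)N(E)=1+\frac{2c_s}{\ln(\bar m/E)}+O\Big(\frac1{\ln^2(\bar m/E)}\Big),\label{univ}
\end{equation}
where
\begin{equation}
c_s=\begin{cases}\psi(1)-\psi(\alpha)&(z=iE),\\[1mm]
\psi(1)-\psi(\alpha)+\dfrac\pi2\tan\dfrac{\pi\alpha}2&(z=E).\end{cases}
\end{equation}
\end{enumerate}

The third statement follows from the first two. Since $\Delta$ and $\Theta$ are odd and $\chi'(0)=\pi\tan(\pi\alpha/2)$, Eq.(\ref{quant}) reads $2k(\ell+c_s)+O(k^3)=\pi$. Hence $\xi_s=(\ell+c_s)^2/\pi^2g+O(1)$. In the product with (\ref{N}), the disorder-dependent constant $\Delta'(0)$ cancels at order $1/\ell$.

The form of (\ref{N}) is the real-energy counterpart of the result of Refs.\cite{GG,CGGH}, and for exponential intervals $N(E)$ is known exactly \cite{CDM}. We derive it here because (\ref{univ}) requires its constant to be identified with $\Delta'(0)$.

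\subsection{Green's functions and transmission}

We now prove (\ref{main}). For bounded $l$ we have $w(M_\sigma(l)Y)\le Cw(Y)$, so (\ref{Fw}) gives $[\,lF_{-\sigma}(M_\sigma(l)Y)]\ge cF_\sigma(Y)/\Lambda$. Put $\kappa_\pm=\kappa(k)\pm E^{\delta/2}$, with $\delta$ as in (\ref{eig}). The left side of (\ref{eig}) is then at least $(1+E^\delta)F_\sigma$ at $\kappa_+$, and at most $(1-E^\delta)F_\sigma$ at $\kappa_-$.

From here on $E$ is fixed and constants may depend on it. Then $F_\sigma(Y)$ is comparable to $|Y|^{-s}$. Let $X_n$ be the end of the $n$-th interval. Iteration gives, for unit initial vectors,
\begin{equation}
\big[e^{\kappa_-X_n}|Y(X_n)|^{-s}\big]\le C(1-E^\delta)^n,\qquad
\big[e^{\kappa_+X_n}|Y(X_n)|^{-s}\big]\ge c(1+E^\delta)^n.\label{iter}
\end{equation}

{\em Upper bound.} Suppose $X_n\le x<X_{n+1}$. The proof of (\ref{growth}) shows that $\|M(x)\|^{-s}\le Ce^{\alpha'(x-X_n)}|Y(X_n)|^{-s}$. The next interval is longer than $x-X_n$ with probability at most $Ce^{-b(x-X_n)}$, and $b-\alpha'>\kappa_-$. Summing the first inequality of (\ref{iter}) over $n$, we get $[\|M(x)\|^{-s}]\le Ce^{-\kappa_-x}$.

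{\em Lower bound.} At imaginary energy $|Y(X_n)|\ge c\|M(X_n)\|$, because the matrices $M_\sigma$ have positive entries. At real energy we average over the direction of $Y(0)$. For $s\le1$ the singular value decomposition bounds the average of $|Y(X_n)|^{-s}$ by $C\|M\|^{-s}(1+\ln\|M\|)$, and $\ln\|M(X_n)\|\le X_n$.

In both cases (\ref{iter}) shows that $[e^{\kappa_1X_n}\|M(X_n)\|^{-s}]$ exceeds 1 for $\kappa_1=\kappa_++E^\delta$ and some even $n$. Fix this $n$, and lower $\kappa_1\ge0$ until the average equals 1. The weight $e^{\kappa_1X_n}\|M(X_n)\|^{-s}$ then defines a probability law for $X_n$, with a density and a finite mean. Let $\cal U$ be its renewal measure. We cut the line into independent blocks of $n$ intervals and use submultiplicativity of the norm:
\[
\big[\|M(x)\|^{-s}\big]\ge e^{-\kappa_1x}\int_0^x{\cal U}(dy)\,e^{(\kappa_1-s)(x-y)}\,{\rm Prob}(X_n>x-y).
\]
By the key renewal theorem \cite{Feller}, the convolution of $\cal U$ with a directly Riemann integrable function tends to the integral of that function divided by the mean of the law. The integral above therefore has a positive limit. This proves (\ref{main}), except at real energy with $s>1$.

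{\em Higher moments at real energy.} The function $-x^{-1}\ln[\|M(x)\|^{-s}]$ is increasing and concave in $s$. For $s>1$ it lies above its value at 1, and below the straight line through its values at $1-h$ and 1. The error in (\ref{main}) is uniform for $1/2\le s\le1$, as are all estimates of Sect.3. Since (\ref{Theta}) is symmetric under $\alpha\to1-\alpha$, the values of $\kappa(k)$ at $1-h$ and at 1 differ by $O(h^2)$. The slope of the line is thus $O(h+E^\delta/h)$ as $x\to\infty$. The choice $h=E^{\delta/2}$ gives (\ref{main}) with $\alpha=1/2$ for every $s>1$.

\subsection{Number of states}

Let $z=E$, and let $\omega(x)$ be a continuous angle with $\tan\omega=u/v=Er$. By oscillation theory \cite{Weidmann}, the number of levels in $(0,E]$ on a segment of length $x$ is $\omega(x)/\pi+O(1)$. Here we have used that the angle stays bounded at zero energy. Hence $N(E)=\lim\omega(x)/\pi x$ almost surely.

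We use the solution of (\ref{R}) at $k=0$. It satisfies $R_\sigma(t)=\ln t+d_\sigma+O(t^{-\delta})$, where $d_\sigma=\varphi'_\sigma(0)$ and, by (\ref{phi}), $d_-=d_++\bar l$. Note that $2\ell=2\Lambda+d_++d_-$. Define
\begin{equation}
H_\sigma(r)=\int\ln\Big|1+\frac rt\Big|\,dR_\sigma(t)-2\ell R_\sigma(-r)-h_\sigma,
\end{equation}
with constants $h_\sigma$ chosen below.

For large $|r|$ we split $dR_\sigma$ into $dt/t$ on $t>1$ and a remainder of total mass $d_\sigma$. The first part gives the dilogarithm
\[
-{\rm Re}\,{\rm Li}_2(-r)=\tfrac12\ln^2|r|+\tfrac{\pi^2}6-\tfrac{\pi^2}2\theta(-r)+O(1/|r|).
\]
In the second part we write $\ln|1+r/t|=\ln|r|-\ln t+\ln|1+t/r|$. It gives $d_\sigma\ln|r|+O(|r|^{-\delta})$, plus a constant which is the same for both signs of $r$. With $y=\ln|r|+d_\sigma$ and a suitable $h_\sigma$,
\begin{equation}
H_\sigma(r)=\frac{y^2}2-\theta(-r)\Big(\frac{\pi^2}2+2\ell y\Big)+O(\Lambda|r|^{-\delta}).\label{Has}
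\end{equation}

By (\ref{R}), $[R_{-\sigma}(-r_l)]=R_\sigma(-r)$. By (\ref{dual}),
\[
\ln|1+r_l/t|=\ln|1+r/t_l|+\ln\big(1+|1-e^{-\sigma l}|/t\big),
\]
and the last term is integrable and independent of $r$. Hence $[H_{-\sigma}(r_l)]-H_\sigma(r)$ is a constant. Letting $r\to+\infty$ in (\ref{Has}), we find
\begin{equation}
[H_{-\sigma}(r_l)]-H_\sigma(r)=V/2.\label{drift}
\end{equation}
The values of $y$ for $(\sigma,r)$ and $(-\sigma,\tilde r)$ add up to $2\ell$. For $E^{-1/2}\le|r|\le E^{-3/2}$, Eq.(\ref{Has}) therefore gives
\begin{equation}
H_\sigma(r)-H_{-\sigma}(\tilde r)=I\,{\rm sgn}\,r+O(E^\delta),\qquad I=2\ell^2+\pi^2/2.\label{jump}
\end{equation}

Let $j$ be the integer nearest to $2\omega/\pi$. At the start of an interval of sign $\sigma$, define
\[
{\cal H}=jI+H_\sigma(r)\quad(j\mbox{ even}),\qquad{\cal H}=jI+H_{-\sigma}(\tilde r)\quad(j\mbox{ odd}).
\]
Even $j$ corresponds to $|r|\le1/E$. By (\ref{jump}), the first expression with $j$ held fixed remains valid up to $O(E^\delta)$ as long as $|r|\le E^{-3/2}$. The same is true of the second one as long as $|\tilde r|\le E^{-3/2}$.

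The function $H_\sigma$ is H\"older continuous with a constant $O(\Lambda)$. This follows from (a), (b) and the argument of Sect.3.2, applied to the logarithmic kernel with $1/p<\beta$. The comparison of Sect.3.3 for $l\le\Lambda/8$ thus applies to $\cal H$, with an additive error $O(E^\delta)$.

In any one interval $\omega$ changes by less than $\pi$, because the equation for $r$ has fixed points when $E<\bar m$. So the increments of $\cal H$, and those in (\ref{drift}), are $O((\Lambda+l)^2)$, and the intervals with $l>\Lambda/8$ contribute $O(E^\delta)$.

Consequently the mean increment of $\cal H$ per interval is $V/2+O(E^\delta)$ from every starting point. Since ${\cal H}-jI$ is bounded and $N=\lim j/2x$, we get $N=V/(4\bar lI)+O(E^\delta)$. In our units $V/\bar l=8g$, and this is (\ref{N}).

\subsection{Exponential distribution}

For $P(l)=e^{-l/2\tilde\lambda}/2\tilde\lambda$ everything is explicit. The dimensionless rate of sign changes is $a=1/(4\sqrt{g\tilde\lambda})$. Equation (\ref{disp}) is solved by $k=a\sin\vartheta$ and $\kappa=a-a_1$, where $a_1=a\cos\vartheta$. Differentiating (\ref{R}) gives
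\[
\sigma(t+\sigma)R'_\sigma+a_1R_\sigma=aR_{-\sigma}.
\]
With $\zeta=2/(t+1)$ and ${\cal D}=\zeta\,d/d\zeta$, elimination of $R_-$ leads to
\[
({\cal D}^2+k^2)R_+=\zeta\,{\cal D}({\cal D}-a_1)R_+ .
\]
The solution which vanishes at $t=1$ is proportional to
\[
\zeta^{ik}(1-\zeta)^{1+a_1}\,{}_2F_1(1+ik,1+a_1+ik;2+a_1;1-\zeta).
\]
As $\zeta\to0$ it behaves as
\[
2\,{\rm Re}\,\frac{\Gamma(2+a_1)\Gamma(2ik)\,\zeta^{-ik}}{\Gamma(1+ik)\Gamma(1+ae^{i\vartheta})}.
\]
This determines $\varphi_+$, and $\varphi_-=\varphi_++\vartheta$ by (\ref{phi}). Therefore
\begin{equation}
\Delta(k)=-2k\ln2+2\arg\Gamma(1+2ik)-2\arg\Gamma(ae^{i\vartheta})-\vartheta.
\end{equation}
The result (\ref{main}) becomes
\begin{equation}
\frac1{\xi_s}=\frac{1-\cos\vartheta}{2\tilde\lambda}+O(E^\delta),\qquad
2k\ln\frac{\bar m}E+2\arg\frac{\Gamma(1+2ik)}{\Gamma(ae^{i\vartheta})}-\vartheta+\Theta(k)=\pi.
\end{equation}
At imaginary energy it holds for every $g\tilde\lambda$. At real energy the condition (\ref{hyp2}) reads $\alpha<a$.

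The logarithm in (\ref{N}) is now $\ell=\ln(\bar m/E)+\psi(1)-\psi(a)-1/2a$. Expanding one order beyond (\ref{univ}), we find
\begin{equation}
\pi^2\xi_sN=1+\frac{2c_s}\ell+\frac{c_s^2-\frac{\pi^2}4(1+4g\tilde\lambda)}{\ell^2}+O(\ell^{-3}).
\end{equation}
The correlation length thus enters the product at the second order.

\section{Discussion}

Our conclusions on the conjecture (\ref{conj}) are the following.
\begin{itemize}
\item It holds as $E\to0$, with $A=1/\pi^2$ for every distribution and every moment covered by our assumptions.
\item It is not an identity. For the averaged Green's function at imaginary energy the first relative correction is $4\ln2/|\ln E|$. For the averaged conductance it is $(4\ln2+\pi)/|\ln E|$. Neither depends on the disorder. The coefficient $c_s$ vanishes only for $s=2$ at imaginary energy.
\item All higher orders are fixed by (\ref{quant}), in which one phase shift $\Delta(k)$ serves for every moment and for both kinds of energy.
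\end{itemize}

The correction arises because the logarithms in $\xi$ and in $N$ differ by the constant $c_s$. A hard-wall approximation does not resolve such a constant, which explains why no correction of this kind appears in Ref.\cite{IK}. In that work the length at real energy is defined as the real part of the analytic continuation of $\xi_1(iE)$. Applied term by term to our expansion, this prescription replaces $\ell$ by $\ell+i\pi/2$ and leaves the coefficient $4\ln2$ unchanged. We have not proved that it gives the decay of the complex average $[G(x,0;E+i0)]$. Our statements at real energy concern moments of the transmission. A mass with nonzero mean and a gaussian mass are also outside the present analysis.

Finally, Eqs.(\ref{main}) and (\ref{N}) imply
\begin{equation}
\pi\sqrt{g\,\xi_s}-\sqrt{g/N}\;\longrightarrow\;c_s\qquad(E\to0),
\end{equation}
a relation which contains no microscopic energy scale. The effect is large at accessible energies. At $\ell=10$ the term $2c_s/\ell$ is about $0.28$ for the Green's function and $0.59$ for the conductance. It should be kept when a localization length is inferred from the number of midgap states, for example in the doped spin-ladder and spin-Peierls systems discussed in Ref.\cite{TTIK}.

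\end{document}
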